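\documentclass[11pt]{article}
\usepackage[textwidth=6in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{aside}[theorem]{Aside}
\newtheorem{plain}[theorem]{}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

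\begin{document}
\title{Rational Tate classes on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theory of rational Tate classes, in the sense of Milne, is a common
$\Q$-structure on the $\ell$-adic and crystalline Tate classes of a class of
varieties over an algebraic closure of $\F_p$. We construct a good such theory
on the class generated by the abelian varieties and a density one set of the
hypersurfaces of degree $\geq5$ and any fixed dimension $n\geq2$ (with $p$ odd if $n$ is
even). The Tate conjecture is open for this class. When $n$ is even, a
reciprocity law shows that the theory can be chosen to satisfy the Hodge standard
conjecture. When $n$ is odd, the obstruction to this is one sign for each
hypersurface. Contrary to what has been asserted, good theories are not unique
beyond abelian varieties, and they need not satisfy the Hodge standard conjecture.
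\end{abstract}
\tableofcontents

\subsection*{Introduction}

Milne (2009) proposed to attack the Tate conjecture over an algebraic closure
$\F$ of $\F_p$ in two steps. The first is to find a $\Q$-algebra of ``rational Tate
classes'' on each variety, giving the $l$-adic Tate classes for all $l$ at once and
containing the reductions of the Hodge classes on CM abelian varieties. The second
is to show that these classes are algebraic. For abelian varieties both steps
are now complete: Milne's rationality conjecture and the Hodge conjecture for CM
abelian varieties have been proved (OpenAI 2026a,b; see also van Hoften and
Sempliner 2026 and Milne 2026). What remains is the problem for other varieties. As
far as we know, no good theory has been constructed on any class of varieties for
which the Tate conjecture is still open.

We carry out the first step for almost all hypersurfaces. In \S2 we define
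the \emph{generic} hypersurfaces over $\F$ by a condition on their zeta functions. For each
degree $d\geq5$, the proportion of the smooth hypersurfaces over $\F_q$ that are generic tends to
$1$ as $q\to\infty$. Let $\cS_n$ be the class generated by the abelian varieties,
the projective spaces, and all generic hypersurfaces of dimension $n$. For each generic
$X$, there are Tate classes not known to be algebraic on the products of $X$ with abelian varieties.
When $n$ and $d$ are even there is one on $X$ itself, for example a class in $H^2$ of a sextic surface.
Call a theory \emph{positive} if it satisfies the Hodge standard conjecture.

\begin{main}
Let $n\geq2$, and assume that $p$ is odd if $n$ is even.
\begin{enumerate}
\item[(a)] There exists a good theory of rational Tate classes on $\cS_n$.
\item[(b)] If $n$ is even, there exists a positive one. If $n$ is odd, there exists
a positive one if and only if the sign $\varepsilon(X)$ of (\ref{eps}) equals $1$ for all generic $X$ of dimension $n$.
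\item[(c)] There are uncountably many good theories on $\cS_n$, and uncountably many of them
are not positive. If one is positive, then uncountably many are.
\end{enumerate}
\end{main}

For the class generated by one generic hypersurface without primitive Tate classes, we
list all the good theories (\ref{class}).

Statement (c) shows that two results of Milne 2009 have been established only for abelian varieties.
It is asserted there that a good theory on a class of varieties with semisimple Frobenius maps is
determined by its restriction to the abelian varieties, and the same reduction is used to prove its positivity.
We locate the gap in (\ref{gap}). In \S5 we show that uniqueness is in fact a strong condition. On a finitely
generated class, a positive good theory can be unique only if all its classes are
motivated. Given the Lefschetz standard conjecture, the first of Milne's steps, with uniqueness
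and positivity, therefore already contains the second.

The method is as follows. The slopes of Frobenius on $X$ determine a CM Hodge structure,
whose reduction is an abelian motive with the same realizations as the non-Tate part of $H^n(X)$.
We have to identify the two so that cup products are rational.
For even $n$ we must also find rational generators for the remaining Tate classes, and for this we use
the spinor norm of the monodromy. Positivity comes from Hilbert reciprocity on a lift of $X$ to characteristic zero.

Several of these ideas have been used before. Deligne (1969) read off a CM-type from the slopes of an ordinary abelian variety, and Taelman (2016)
compared trace forms of CM fields with Betti forms to construct K3 surfaces with given zeta function.
Ancona (2021) deduced positivity for abelian fourfolds from Hilbert reciprocity and $p$-adic Hodge theory.
Discriminants of the orthogonal Frobenius modules of varieties are studied by Elsenhans and Jahnel (2015).
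Our sign $\varepsilon(X)$ is an analogue of the invariant of Kottwitz (1992).

We do not construct a theory on all varieties over $\F$. Our theories contain the divisor classes,
the graphs of regular maps, and the algebraic classes on abelian varieties, but we do not
prove that they contain every algebraic class. Nor can we compute $\varepsilon(X)$ when $n$ is odd.

\subsection*{Conventions}

Varieties are smooth and projective. We fix a $p$-adic prime $w$ of
$\Q^{\mathrm{al}}\subset\C$ with residue field $\F$. The letter $l$ denotes any prime, and $\ell$ a prime $\neq p$.
We write $H_\ell^*$ for \'etale cohomology, and $H_p^*$ for crystalline cohomology with
coefficients in the field of fractions $B(\F)$ of the Witt vectors; $F$ is its semilinear Frobenius.
Together they form a cohomology $H_\A^*$ with coefficients in $\A=\A_f^p\times B(\F)$, where $\A_f$ is the ring of finite ad\`eles of $\Q$.
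The $\Q_l$-algebra $\cT_l^*(Y)$ of \emph{Tate classes} consists of the elements of $H_l^{2*}(Y)(*)$ that are
fixed by some Frobenius map of $Y$, and also by $F$ when $l=p$. A class or correspondence in $H^*_\A$ is
\emph{algebraic} if it is the class of a cycle with $\Q$-coefficients.

The class $\cS_0$ consists of the varieties whose connected components are products of abelian varieties and
projective spaces. The class \emph{generated} by a set of connected varieties consists of the varieties
whose components are products of members of the set with a member of $\cS_0$. The discriminant of a
symmetric form is its Gram determinant modulo squares.

\section{Preliminaries}

\subsection*{Rational Tate classes and abelian motives}

\begin{definition}[Milne 2009, 2.1, 3.1]
A \emph{good theory} (of rational Tate classes) on a class $\cS\supset\cS_0$ is a family of graded $\Q$-subalgebras
$\cR^*(Y)\subset H_\A^{2*}(Y)(*)$, $Y\in\cS$, such that
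\begin{enumerate}
\item[(R1)] $\cR$ is stable under $f^*$ and $f_*$ for all regular maps $f$ in $\cS$;
\item[(R2)] $\cR$ contains the divisor classes;
\item[(R3)] $\cR$ contains the specializations of the Hodge classes on CM abelian varieties over $\Q^{\mathrm{al}}$;
\item[(R4)] $\cR^*(Y)\otimes\Q_l\to\cT_l^*(Y)$ is an isomorphism for all $Y$ and $l$.
\end{enumerate}
We call it \emph{positive} if, for every connected $Y$, ample class $\eta$, and $2r\leq\dim Y$, the form
$(-1)^r\Tr(\eta^{\dim Y-2r}xy)$ is positive definite on the primitive part of $\cR^r(Y)$.
\end{definition}

\begin{plain}\label{ab}
The Hodge conjecture holds for CM abelian varieties (OpenAI 2026b, 1.1). By Milne 1999, 2002, and
2009 (2.14, 3.2--3.4, 3.6, 3.10, all with $\cS=\cS_0$), this has the following consequences.
\begin{enumerate}
\item[(a)] The algebraic classes form a good theory on $\cS_0$, and it is the only one.
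The corresponding category $\Mot(\F)$ of \emph{abelian motives} is semisimple and tannakian, with realizations
$\omega_l$ and $\omega_\A$. For $M$ in $\Mot(\F)$, the space $\Hom(\one,M)\otimes\Q_l$ is the space of Tate classes in $\omega_l(M)$.
\item[(b)] The CM Hodge structures (polarizable, rational, with commutative Mumford--Tate group) are the
Betti realizations of the motives of CM abelian varieties over $\Q^{\mathrm{al}}$. Reduction at $w$ is a tensor functor
$W\rightsquigarrow W_0$ from them to $\Mot(\F)$. We have $\omega_\ell(W_0)=W\otimes\Q_\ell$, and
$W\otimes\Q_p$ is a potentially crystalline representation with isocrystal $\omega_p(W_0)$.
\item[(c)] A polarization of a CM Hodge structure $W$ of weight $0$ is positive definite on $\Hom(\one,W_0)$.
\end{enumerate}
\end{plain}

\subsection*{Some quadratic forms}

Let $E$ be a CM field, and let $E_0$ be its largest real subfield, of degree $g$. Let $\chi=\prod\chi_v$ be the
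quadratic id\`ele class character of $E_0$ attached to $E$, and $\chi_f$ its restriction to the finite id\`eles.
For a bilinear form $\psi$, we write $c\psi$ for $x,y\mapsto\psi(cx,y)$.

\begin{plain}\label{cft}
Let $c$ be a finite id\`ele of $E_0$ and let $s\in\{\pm1\}^g$. There is a finite id\`ele $x$ of $E$ such that
$cx\bar x$ lies in $E_0^\times$ and has signs $s$ at the real primes if and only if $\prod s_i=\chi_f(c)$. Indeed, the kernel of
$\chi$ is generated by $E_0^\times$ and the norms.
\end{plain}

\begin{plain}\label{hasse}
Let $\psi$ be a nondegenerate symmetric $\Q_l$-bilinear form on a free $E\otimes\Q_l$-module of rank one, with
$\psi(ax,y)=\psi(x,\bar ay)$. For $c\in(E_0\otimes\Q_l)^\times$, the forms $\psi$ and $c\psi$ have the same
discriminant, and the quotient of their Hasse invariants is $\prod_{v|l}\chi_v(c)$ (Milnor 1969, 2.7;
Brusamarello et al.\ 2003, 4.3).
\end{plain}

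\begin{plain}\label{spin}
Let $\theta$ be the spinor norm of a quadratic space in characteristic zero, normalized so that the reflection in $v$ has
spinor norm $\langle v,v\rangle$. If an isometry $\gamma$ stabilizes a totally isotropic subspace $I$, then
\[
\theta(\gamma)=\det(\gamma|I)\cdot\theta(\gamma|I^\perp/I).
\]
If $\gamma$ is semisimple with $(-1)$-eigenspace $T_-$, then (Zassenhaus 1962)
\[
\theta(\gamma)=\disc(T_-)\cdot\prod\nolimits_{\lambda\neq-1}\tfrac{1+\lambda}{2},
\]
where $\lambda$ runs over the eigenvalues of $\gamma$ with their multiplicities.
\end{plain}

\subsection*{Ordinary representations}

\begin{lemma}\label{ord}
Let $Z$ be a crystalline representation of the Galois group of a finite extension of $\Q_p$, with an invariant nondegenerate symmetric form.
Assume that the Newton and Hodge polygons of $D=D_{\mathrm{cris}}(Z)$ coincide. Then the part $D^{<0}$ of negative
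slope corresponds to a totally isotropic subrepresentation $I$, and $I^\perp/I$ is the unramified representation
$(D\otimes B(\F))^{F=1}$. In particular, the quadratic space $Z$ is the orthogonal sum of $(D\otimes B(\F))^{F=1}$ and $\dim D^{<0}$ hyperbolic planes.
\end{lemma}

\begin{proof}
Let $D'$ be $D^{<0}$ or $D^{\leq0}$. Weak admissibility gives $t_H(D')\leq t_N(D')$. By hypothesis, $t_N(D')$ is the sum of the
$\dim D'$ smallest Hodge weights of $D$. Hence equality holds, and these are the Hodge weights of $D'$.
Thus $D'$ corresponds to a subrepresentation (Fontaine 1994, \S5). As $D^{\leq0}=(D^{<0})^\perp$, the two
subrepresentations are of the form $I\subset I^\perp$. All slopes and Hodge weights of $D^{\leq0}/D^{<0}$ are zero, which gives the description of $I^\perp/I$.
\end{proof}

\section{Generic hypersurfaces}

In \S\S2--4 we fix $n\geq2$. When $n$ is even, we put $n=2m$ and assume that $p$ is odd.

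\subsection*{Definition}

\begin{definition}
A smooth hypersurface $X\subset\mathbb{P}^{n+1}_\F$ of degree $d\geq5$, given by an equation over a finite field $\F_q$, is \emph{generic} if
\begin{enumerate}
\item[(a)] it is ordinary, i.e., the Newton and Hodge polygons of $H^n(X)$ coincide;
\item[(b)] the characteristic polynomial of the $q$-power Frobenius map $\pi$ on $H^n(X)_{\mathrm{prim}}$ is
\[
P(z)\,(z-q^{n/2})^a\,(z+q^{n/2})^b,\qquad a,b\in\{0,1\},\quad a=b=0\text{ if $n$ is odd},
\]
where $P$ is irreducible over $\Q$ and no quotient of two distinct roots of $P$ is a root of $1$.
\end{enumerate}
\end{definition}

We regard the equation and the field $\F_q$ as part of the data. Let $2g=\deg P$. The primitive Betti number is
$((d-1)^{n+2}+(-1)^n(d-1))/d$, and so $d\geq5$ implies that
\begin{equation}\label{big}
2g>4^n.
\end{equation}
The field $E=\Q[z]/(P)=\Q[\pi]$ is a CM field, and (b) implies that $E=\Q[\pi^j]$ for all $j\geq1$.

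\begin{proposition}\label{dens}
Fix $d\geq5$. The proportion of the smooth hypersurfaces of degree $d$ over $\F_q$ that are generic tends to $1$ as
$q\to\infty$ through the powers of $p$. If $n$ and the primitive Betti number are even, then the proportion that are generic with $a=b=0$ tends to $1/2$.
\end{proposition}

\begin{proof}
The ordinary hypersurfaces form a dense open set (Illusie 1990). Let $P$ be the characteristic
polynomial with the linear factors forced by the functional equation removed. The proportion of hypersurfaces for which $P$ is separable and its
Galois group contains the Weyl group of type $D_g$, acting on the $2g$ roots in the usual way, tends to $1$. This is proved by
Chavdarov (1997) for odd $n$ and by Zywina (2023) for even $n$, using the monodromy groups computed by Beauville (1986).

Such a $P$ is irreducible. Write $\alpha\sim\beta$ if $\alpha/\beta$ is a root of $1$, and suppose that $\alpha\sim\beta$ for two distinct roots. If
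$\beta\neq\bar\alpha$, then some element of the Galois group fixes $\alpha$ and sends $\beta$ to $\bar\beta$.
In either case $\beta\sim\bar\beta$. Then $\beta^2/q^n$ is a root of $1$ and the Galois group is abelian, which is a contradiction.

For even $n$, the geometric monodromy group contains a reflection. Hence the determinant $(-1)^b$ of $\pi/q^m$ takes each
value with limiting frequency $1/2$. If the primitive Betti number is even, then $a=b$.
\end{proof}

\subsection*{Decomposition of the cohomology}

Let $X$ be generic, with hyperplane class $h$. On $H^n(X)_{\mathrm{prim}}$ we use the form
\[
\langle x,y\rangle=(-1)^{n(n-1)/2}\Tr(x\cup y).
\]
Let $V(X)$ be the kernel of $P(\pi)$ on $H^n_\A(X)$. When $a=1$ (resp.\ $b=1$), let $T_+(X)$ (resp.\ $T_-(X)$) be the part of
$H^n_\A(X)(m)_{\mathrm{prim}}$ on which $\pi/q^m$ acts as $1$ (resp.\ $-1$). Up to twists, $H^*_\A(X)$ is the direct sum
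of $V(X)$, the $T_\pm(X)$, and the $\A h^i$. The primitive summands are mutually orthogonal. The projectors are algebraic, being
polynomials in $\pi$ and the correspondences $h^{n-i}\times h^i$.

By a \emph{line} we mean one of the modules $T_\pm(X)$, or the \emph{unit line} $\A$, the cohomology of a point.
Each $\A h^i$ is identified with the unit line by algebraic correspondences.

\begin{lemma}\label{end}
Every algebraic endomorphism of $V(X)$ lies in $E$, and every algebraic endomorphism of a line lies in $\Q$.
A nonzero algebraic map between two lines has an algebraic inverse.
\end{lemma}

\begin{proof}
An algebraic endomorphism of $V(X)$ commutes with a power of $\pi$, hence with $E$, and it commutes with $F$. As $V(X)$ has rank one
over $E\otimes\A$, its $l$-component is an element $x_l$ of $E\otimes\Q_l$. The traces $\Tr(x_l\pi^j)$ are rational numbers
independent of $l$ (Katz and Messing 1974), and so the $x_l$ come from a single element of $E$. The same argument applies to a line.
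If $u$ is a map of lines with $u_l\neq0$ for some $l$, then the rational number $u^tu$ is nonzero.
\end{proof}

\subsection*{Regular maps}

\begin{lemma}\label{maps}
Let $X,X',X_1,\ldots,X_k$ be generic of dimension $n$, and let $B\in\cS_0$ be connected.
\begin{enumerate}
\item[(a)] For a regular map $f\colon X_1\times\cdots\times X_k\times B\to X$, let $f_i$ and $f_B$ be its restrictions to the slices through a point. Then
$f^*=\sum\mathrm{pr}_i^*f_i^*+\mathrm{pr}_B^*f_B^*$ on $H^n_\A(X)$.
\item[(b)] If $f\colon X'\to X$ is dominant, then $f^*$ is an isomorphism $V(X)\to V(X')$ with an algebraic inverse, and it multiplies
$\langle\ ,\ \rangle$ by $\deg f$. Otherwise $f^*V(X)=0$.
\item[(c)] For every $f\colon B\to X$, we have $f^*V(X)=0$.
\item[(d)] If $f^*T_\pm(X)\neq0$ for some $f\colon B\to X$, then $T_\pm(X)$ contains a nonzero algebraic class.
\end{enumerate}
\end{lemma}

\begin{proof}
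(a) When $n=2$ this is the K\"unneth formula, because $H^1(X_i)=0$. When $n\geq3$, we have $f^*h=\sum a_ih_i+\beta$ with $\beta\in H^2(B)(1)$.
Suppose that $a_1\neq0$. The K\"unneth component of $(f^*h)^{n+1}=0$ divisible by $h_1^n$ shows that $f^*h=a_1h_1$. Hence $f$ contracts the
fibres of $\mathrm{pr}_1$, and $f=f_1\circ\mathrm{pr}_1$. If all $a_i$ vanish, then $f=f_B\circ\mathrm{pr}_B$ for the same reason.

(b) The map $f^*$ commutes with suitable Frobenius maps, and so it sends $V(X)$ into $V(X')$. If $f$ is dominant, then
$f_*f^*=\deg f$, so $f^*$ is injective. It is then bijective because the characteristic polynomials of the Frobenius maps on $V(X')$ are irreducible.
If $f$ is not dominant and $n\geq3$, then $f^*h=0$ and $f$ is constant. If $n=2$, it is constant or factors through a smooth curve, whose $H^2$ is spanned by a Tate class.

(c) A nef class on $B$ is the pull-back of an ample class on a quotient $B'\in\cS_0$, obtained by omitting some projective spaces and dividing the abelian
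factor by an abelian subvariety. On applying this to $f^*h$, we find that $f$ factors through a finite map $B'\to X$. Thus $\dim B'\leq n$, and
$H^*(B')$ has dimension at most $4^n$. By (\ref{big}), the characteristic polynomial of a Frobenius map on $H^n(B')$ is prime to that on $V(X)$.

(d) Let $t_l\in T_\pm(X)$ be an $l$-adic Tate class with $f^*t_l\neq0$. By (\ref{ab}a), there is an algebraic class $y$ on $B$ with
$\Tr(f^*t_l\cup y)\neq0$. The projection of $f_*y$ to $T_\pm(X)$ is nonzero.
\end{proof}

\section{A reciprocity law}

Throughout this section, $X$ is a generic hypersurface.

\subsection*{Markings}

For $\tau\colon E\to\Q^{\mathrm{al}}$, let $n_\tau=\ord_w(\tau\pi)/\ord_w(q)$. These numbers are integers because $X$ is ordinary,
and $n_\tau+n_{\bar\tau}=n$. Let $W$ be the Hodge structure of rank one over $E$ whose $\tau$-eigenspace has type $(n_\tau,n_{\bar\tau})$.
It is a CM Hodge structure. Its Hodge numbers are those of $H^n(X)_{\mathrm{prim}}$, except that the middle one is smaller by $a+b$.
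Choose a form $\psi\colon W\otimes W\to\Q(-n)$ with $\psi(ax,y)=\psi(x,\bar ay)$ that satisfies the Hodge--Riemann
relations, with the same signs as $\langle\ ,\ \rangle$ on a complex hypersurface. It is unique up to a totally positive element of $E_0$. Let $N=W_0$.

Over a large field $\F_{q^j}$, the Frobenius endomorphism $\pi'$ of $N$ centralizes $E$, and so lies in $E$. It is a Weil number of weight $n$.
By the Shimura--Taniyama formula, $\ord_v(\pi')/\ord_v(q^j)$ is the mean of the $n_\tau$ over the $\tau$ that induce the $p$-adic prime $v$.
Hence $\pi'/\pi^j$ has absolute value $1$ at every prime of $E$, and is a root of $1$. After enlarging $j$, we have $\pi'=\pi^j$. In particular, $\End(N)=E$.

\begin{definition}
A \emph{marking} of $X$ is an $E\otimes\A$-linear isomorphism $\varphi\colon\omega_\A(N)\to V(X)$ whose $p$-component commutes with $F$.
\end{definition}

A marking commutes with all sufficiently divisible Frobenius maps.

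\begin{lemma}\label{mark}
The markings of $X$ form a torsor under $(E\otimes\A_f)^\times$. For each marking there is a finite id\`ele $c(\varphi)$ of $E_0$ such that
$\varphi^*\langle\ ,\ \rangle=c(\varphi)\psi$, and $c(x\varphi)=x\bar x\,c(\varphi)$.
\end{lemma}

\begin{proof}
For $\ell\neq p$, both sides are free of rank one over $E\otimes\Q_\ell$. For almost all $\ell$, their lattices
are stable under $\mathcal{O}_E$, hence free over $\mathcal{O}_E\otimes\mathbb{Z}_\ell$, and we choose $\varphi_\ell$ to preserve them.
For $v|p$, the $v$-parts of the two isocrystals have rank $[E_v:\Q_p]$ and the single slope $\ord_v(\pi)/\ord_v(q)$. They are isomorphic by the
Dieudonn\'e--Manin theorem, and $E_v$-linearly so by the Noether--Skolem theorem. Thus markings exist. The endomorphisms of
$\omega_\A(N)$ commuting with $E$ and $F$ form $E\otimes\A_f$. The two forms are perfect, have the same symmetry, and induce complex conjugation on $E$,
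and the remaining statements follow.
\end{proof}

\begin{definition}\label{eps}
We put $\varepsilon(X)=\chi_f(c(\varphi))\in\{\pm1\}$. It is independent of $\varphi$ and $\psi$. A marking is \emph{rational} if
$c(\varphi)\in E_0^\times$. Its \emph{signature} is then the vector $s\in\{\pm1\}^g$ of signs of $c(\varphi)$, and it is \emph{positive} if $s=(1,\ldots,1)$.
\end{definition}

Let $U$ be the torus over $\Q$ of elements $x\in E^\times$ with $x\bar x=1$. The group $U(\A_f)/U(\Q)$ is uncountable.

\begin{proposition}\label{sig}
There is a rational marking of signature $s$ if and only if $\prod s_i=\varepsilon(X)$. In this case the rational
markings of signature $s$, taken modulo $E^\times$, form a torsor under $U(\A_f)/U(\Q)$.
\end{proposition}

\begin{proof}
The first statement follows from (\ref{cft}) and (\ref{mark}). If $\varphi$ and $x\varphi$ are rational with the same signature, then $x\bar x$ is an element of
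$E_0^\times$ that is a local norm everywhere. By Hasse's norm theorem, $x\in E^\times\cdot U(\A_f)$.
\end{proof}

\subsection*{Comparison with a lift}

For the rest of this section, $n=2m$. Lift the equation of $X$ to the Witt vectors of $\F_q$, with field of fractions $K$, and embed $K^{\mathrm{al}}$ in $\C$.
Let $H$ be the primitive Betti cohomology of degree $n$ of the lift, with coefficients in $\Q(m)$ and with the form $\langle\ ,\ \rangle$. Let $W'=W(m)$, let $T_l$ be the $\Q_l$-space of
primitive Tate classes in $H^n_l(X)(m)$, and let $c=c(\varphi)$ for some marking.

\begin{lemma}\label{cmp}
There are isometries
\[
H\otimes\Q_l\approx(W'\otimes\Q_l,\,c_l\psi)\perp T_l\quad\text{(all $l$)},\qquad
H\otimes\mathbb{R}\approx(W'\otimes\mathbb{R},\,\psi)\perp\langle1\rangle^{a+b}.
\]
\end{lemma}

\begin{proof}
For $l\neq p$, use smooth proper base change and $\varphi_l$. For $l=p$, apply (\ref{ord}) to $H\otimes\Q_p$ and to $(W'\otimes\Q_p,c_p\psi)$.
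Both have the same number of negative slopes. The $F$-fixed part of the first isocrystal is the orthogonal sum of $T_p$ and the
$F$-fixed part of $V(X)_p(m)$, and $\varphi_p$ identifies the latter with the $F$-fixed part of the second isocrystal. Over $\mathbb{R}$, the
signature of a polarization is determined by the Hodge numbers, and it is positive on the part of type $(0,0)$.
\end{proof}

\begin{proposition}\label{lines}
Each line $T_\pm(X)$ has a generator $t=(t_l)$, with $t_l\in T_l$ for all $l$, such that $\langle t,t\rangle$ is a positive rational number.
\end{proposition}

\begin{proof}
Let $T_{\pm,l}\subset T_l$ be the eigenspaces of $\gamma=\pi/q^m$. It suffices to find a positive rational number representing $\disc(T_{\pm,l})$ for all $l$.
Indeed, elements $t_l$ with this norm generate the lattice for almost all $l$, because the lattice is unimodular for almost all $l$.

By (\ref{cmp}) and (\ref{hasse}), $\disc(T_l)$ is represented by $\disc(H)/\disc(W')$, which is rational and positive. This settles the case $a+b=1$,
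and it remains to treat $T_-$ when $a=b=1$. We may replace $q$ with an odd power. By (\ref{dens}), we may then assume that there is a generic $X'$ over $\F_q$, of the same
degree, with $a=b=0$. Lift it to $K$ also.

For an isometry $\delta$, let $\theta'(\delta)$ be $\theta(\delta)$ if $\det\delta=1$, and $2\theta(\delta)$ if $\det\delta=-1$. This is a continuous homomorphism to
$\Q_l^\times/\Q_l^{\times2}$. Over $\C$, the monodromy group of the family of all smooth equations of degree $d$ is generated by the reflections in vanishing cycles $v$, and $\langle v,v\rangle=2$.
Hence $\theta'$ is trivial on it. On the fundamental group of the parameter space over $K$, the character $\theta'$ therefore factors through $\Gal(K^{\mathrm{al}}/K)$.
Fix $\sigma\in\Gal(K^{\mathrm{al}}/K)$ lifting the geometric Frobenius element. We have shown that, for every $l$,
\begin{equation}\label{const}
\theta'(\sigma\mid H\otimes\Q_l)\text{ is the same for $X$ and $X'$.}
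\end{equation}

Let $r(X)=\prod_{\lambda\neq-1}\frac{1+\lambda}2$, where $\lambda$ runs over the eigenvalues of $\gamma$ on the primitive cohomology. This is a positive rational number. We claim that
\begin{equation}\label{zas}
\theta(\sigma\mid H\otimes\Q_l)=u_l\cdot\disc(T_{-,l})\cdot r(X),
\end{equation}
where $u_l$ depends only on $\sigma$, $q$, $n$, and $d$. For $l\neq p$, the element $\sigma$ acts as $\gamma$, and this is (\ref{spin}) with $u_l=1$.

For $l=p$, let $I$ be as in (\ref{ord}). Then $\sigma$ acts on $I^\perp/I$ as $\gamma$, and its eigenvalues there are the $\lambda$ that are $p$-adic units.
Let $-k$ be the sum of the negative slopes; it depends only on the Hodge numbers. The crystalline character $\det I$ is an unramified twist of the $k$th power of the
cyclotomic character $\kappa$, and
\[
\det(\sigma|I)=u_p\prod\nolimits_{\ord\lambda<0}\lambda,\qquad u_p=\kappa(\sigma)^kq^k.
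\]
The nonunit eigenvalues occur in pairs $\lambda,\lambda^{-1}$, and their contribution to $r(X)$ is
\[
\prod\nolimits_{\ord\lambda<0}\frac{(1+\lambda)^2}{4\lambda}.
\]
As $\prod_{\ord\lambda<0}(1+\lambda)\in\Q_p$, this equals $\prod_{\ord\lambda<0}\lambda$ modulo squares in $\Q_p$. The two formulas of (\ref{spin}) now give (\ref{zas}).

The formula (\ref{zas}) holds for $X'$ too, with $T_{-,l}=0$. In both cases $\sigma$ has the same determinant as $\gamma$, namely $-1$ for $X$ and $1$ for $X'$.
Hence (\ref{const}) says that $\disc(T_{-,l})=2\,r(X)\,r(X')$ for all $l$.
\end{proof}

\begin{theorem}\label{rec}
If $n$ is even, then $\varepsilon(X)=1$.
\end{theorem}

\begin{proof}
Let $T$ be the positive definite quadratic space over $\Q$ spanned by the generators in (\ref{lines}), so that $T\otimes\Q_l=T_l$. Compare the rational quadratic
spaces $H$ and $(W',\psi)\perp T$. By (\ref{cmp}) they are isometric over $\mathbb{R}$. By (\ref{cmp}) and (\ref{hasse}), the quotient of their Hasse invariants at $l$ is
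$\prod_{v|l}\chi_v(c)$. For each space, the product of the Hasse invariants over all primes is $1$. Hence $\chi_f(c)=1$.
\end{proof}

\section{Good theories on hypersurfaces}

The motive $N$ is a direct factor of a twist of the motive of an abelian variety $A$. A marking of $X$ can therefore be regarded as a
class on $A\times X$, and it makes sense to say that a theory contains it.

\subsection*{Existence}

Let $\mathcal{G}$ be a set of generic hypersurfaces of dimension $n$, and let $\cS$ be the class it generates. Say that two members of $\mathcal{G}$
are \emph{linked} if they are joined by a chain of dominant regular maps in $\mathcal{G}$, running in either direction.

\begin{theorem}\label{exist}
Choose one member of each linkage class in $\mathcal{G}$, and a rational marking of it. There is a good theory on $\cS$ containing the chosen
markings. If the markings are positive, then there is a positive such theory.
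\end{theorem}

\begin{proof}
\emph{Choices.} Let $X\in\mathcal{G}$ be linked to the chosen member $X^\circ$, with its motive $N=W_0$ and marking $\varphi$. By (\ref{maps}b), a chain from $X^\circ$ to $X$ gives an
isomorphism $u_X\colon V(X^\circ)\to V(X)$. Both it and its inverse are algebraic, and it multiplies the forms by a positive rational number.
Fix one for each $X$, with $u_{X^\circ}=1$, and put $\varphi_X=u_X\circ\varphi$. Then $\varphi_X^*\langle\ ,\ \rangle$ is a positive rational multiple of $c(\varphi)\psi$.

Next divide the lines $T_\pm(X)$, $X\in\mathcal{G}$, and the unit line into classes under algebraic isomorphism. In one line of each class choose a generator:
take $1$ in the unit line, and a generator as in (\ref{lines}) for each other class. Transport it to the other lines of its class by algebraic isomorphisms.
By (\ref{end}), every algebraic map between lines is now multiplication by a rational number. For each generator $t$, the number $\langle t,t\rangle$ is rational.
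It is positive, because its quotient by the number in (\ref{lines}) is a square in every $\Q_l$.

\emph{Models.} For $X\in\mathcal{G}$, let
\[
M(X)=N\oplus\one(-n/2)^{a+b}\oplus\bigoplus\nolimits_{i=0}^n\one(-i)\quad\text{in }\Mot(\F),
\]
the middle term being absent when $n$ is odd. The map $\varphi_X$, the generators $t$, and the classes $h^i$ define an isomorphism $\omega_\A(M(X))\to H^*_\A(X)$.
A \emph{presentation} of a connected $Y\in\cS$ is an isomorphism $Y\approx X_1\times\cdots\times X_k\times B$ with $X_i\in\mathcal{G}$ and $B\in\cS_0$. For a presented $Y$,
let $M(Y)$ be the tensor product of the $M(X_i)$ with the motive of $B$. The K\"unneth formula gives an isomorphism
\[
\Phi_Y\colon\omega_\A(M(Y))\to H^*_\A(Y)
\]
that commutes with $F$ and with all sufficiently divisible Frobenius maps. Call a map between tensor products and twists of the $H_\A^*(Y)$
\emph{rational} if it corresponds under the $\Phi_Y$ to a morphism in $\Mot(\F)$. Let $\cR^r(Y)$ be the set of rational classes, i.e., the image of $\Hom(\one,M(Y)(r))$.

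\emph{Products and divisors.} On $X$, the cup product is determined by $h^i\cup h^j=h^{i+j}$, the vanishing of $h\cup x$ for primitive $x$, and the form
$\langle\ ,\ \rangle$. It is therefore rational, and so is the trace map. Hence the cup product and trace are rational on every presented $Y$.
An algebraic class on $X$ has no component in $V(X)$, and its components in the lines are rational by the choice of generators. Algebraic classes on $B$ are rational by definition. As $H^1(X_i)=0$, a divisor class on
$Y$ is a sum of divisor classes pulled back from the factors, and so it is rational.

\emph{Regular maps.} Let $f\colon Y\to Y'$ be a regular map of presented varieties. We claim that $f^*$ is rational. Because the cup product on $Y$ is rational, we may assume that
$Y'$ has a single factor.

If $Y'$ is a projective space, the claim follows from the previous paragraph. If $Y'$ is an abelian variety, then $f$ factors through $B$, because the $X_i$ have trivial Albanese
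varieties, and the claim is clear.

Let $Y'=X\in\mathcal{G}$. The classes $f^*h^i$ are rational, so we need only consider the primitive cohomology. By (\ref{maps}a), we may assume that $Y=B$ or $Y=X'\in\mathcal{G}$.
If $Y=B$, then $f^*V(X)=0$ by (\ref{maps}c). By (\ref{maps}d), each generator $t$ is either killed by $f^*$ or is algebraic, and in both cases $f^*t$ is rational.
If $Y=X'$, then $f^*$ maps each line into a sum of lines by algebraic maps, and these are rational. On $V(X)$ it is zero unless $f$ is dominant. In that case $X$ and $X'$ are linked,
and $u_{X'}^{-1}f^*u_X$ is an algebraic endomorphism of $V(X^\circ)$. By (\ref{end}), it lies in $E=\End(N)$. This proves the claim.

The map $f_*$ is the transpose of $f^*$ for the Poincar\'e pairings, and so it is also rational. On applying the claim to the identity map, we see that
$\cR^*(Y)$ is independent of the presentation. Extend $\cR$ additively to disconnected varieties. We have verified (R1) and (R2). On $\cS_0$, the family $\cR$
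consists of the algebraic classes, which gives (R3). Finally, (R4) follows from (\ref{ab}a), because $\Phi_Y$ preserves Tate classes in both directions.

\emph{Positivity.} Assume that the chosen markings are positive. The algebra $M(X)$ is the reduction of the algebra of CM Hodge structures
\[
\widetilde M(X)=W\oplus\Q(-n/2)^{a+b}\oplus\bigoplus\nolimits_{i=0}^n\Q(-i),
\]
with multiplication given by the same formulas. Because $c(\varphi)$ is totally positive and $\langle t,t\rangle>0$, the algebra $\widetilde M(X)$ satisfies the hard Lefschetz theorem and the
Hodge--Riemann relations for $h$. The same is true for every ample class $\eta$ on $X$. For $n\geq3$, this is because $\eta$ is a multiple of $h$. For $n=2$, the class $\eta$ lies in the span of $h$ and the generators $t$, it has
$\eta^2>0$, and the cup product on the real $(1,1)$-part has exactly one positive square.

An ample class on $Y$ is a sum of ample classes on the factors. The abelian factor, with its polarization, is isogenous to the reduction of a
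polarized CM abelian variety (Zink 1983, 2.7). The hard Lefschetz theorem and the Hodge--Riemann relations pass to tensor products. Hence the primitive part of degree $2r$ of $M(Y)(r)$, with the form
$(-1)^r\Tr(\eta^{\dim Y-2r}xy)$, is the reduction of a polarized CM Hodge structure of weight $0$. Now apply (\ref{ab}c).
\end{proof}

\begin{remark}
The proof gives a functor $Y\rightsquigarrow M(Y)$, from $\cS$ and its regular maps to the graded algebras in $\Mot(\F)$. It satisfies the K\"unneth formula and Poincar\'e
duality, and its realizations are \'etale and crystalline cohomology. Scholze (2018, 9.5) conjectures that there is such a cohomology for all varieties, with values
in the representations of the Kottwitz gerbe. His conjecture also requires classes for all algebraic cycles, which we have not constructed.
\end{remark}

\subsection*{Classification}

\begin{proposition}\label{conv}
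Let $\cR$ be a good theory on a class containing the generic hypersurface $X$. Then $\cR$ contains a marking of $X$, unique up to $E^\times$.
The marking is rational, and it is positive if $\cR$ is.
\end{proposition}

\begin{proof}
By (\ref{ab}a), the restriction of $\cR$ to $\cS_0$ consists of the algebraic classes. Thus $\cR$ contains the projector onto $N$, as well as $\pi$ and the projector onto $V(X)$.
The Tate classes in $\Hom(\omega_l(N),V(X)_l)$ form a free $E\otimes\Q_l$-module of rank one. By (R4), the maps $\omega_\A(N)\to V(X)$ in $\cR$ form
an $E$-space of dimension one, and a generator $\varphi$ is an isomorphism at each $l$. There is likewise a map $\varphi'$ in the other direction. As $\varphi'\varphi$ is a nonzero element of
$\End(N)=E$, the map $\varphi$ is a marking. The form $\varphi^*\langle\ ,\ \rangle$ is a class of $\cR$ on an abelian variety, hence a morphism in $\Mot(\F)$. Therefore $c(\varphi)\in E_0^\times$.

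Choose a polarized CM abelian variety $A$ such that a twist of $W$ has a nonzero map to some primitive part $Q=H^k(A)_{\mathrm{prim}}$, and let $2r=n+k$. The Hodge classes in
$(W\otimes Q)(r)$ form a nonzero $E$-space $J$. The polarizations of $W$ and $Q$ define a positive definite form $\beta$ on $J$, for which $E_0$ acts by self-adjoint operators.
Specialization followed by $\varphi\otimes1$ maps $J$ injectively into the primitive part of $\cR^r(X\times A_0)$. The form in the Hodge standard conjecture restricts on $J$ to a positive multiple of
$c(\varphi)\beta$. If this is positive definite, then $c(\varphi)$ is totally positive.
\end{proof}

\begin{theorem}\label{class}
Let $X$ be generic with $a=b=0$ (for example, of odd dimension), and let $\cS$ be the class it generates. The good theories on $\cS$ correspond
bijectively to the rational markings of $X$ modulo $E^\times$. They form $2^{g-1}$ torsors under $U(\A_f)/U(\Q)$, indexed by the $s\in\{\pm1\}^g$ with $\prod s_i=\varepsilon(X)$.
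A theory is positive if and only if $s=(1,\ldots,1)$.
\end{theorem}

\begin{proof}
Proposition \ref{conv} defines the map from theories to markings, and Theorem \ref{exist} shows it to be surjective. Since $a=b=0$, every class of the theory constructed from $\varphi$
is obtained from algebraic classes on $\cS_0$ by means of $\varphi$ and $h$. Any good theory containing $\varphi$ therefore contains this one, and equals it by (R4).
The remaining statements follow from (\ref{sig}), (\ref{exist}), and (\ref{conv}).
\end{proof}

\begin{proof}[Proof of the theorem in the Introduction]
Let $\mathcal{G}$ be the set of all generic hypersurfaces of dimension $n$. Rational markings exist by (\ref{sig}), and so (\ref{exist}) gives (a).
By (\ref{sig}), (\ref{exist}), and (\ref{conv}), there is a positive theory if and only if $\varepsilon(X)=1$ for all $X\in\mathcal{G}$. Together with (\ref{rec}), this gives (b).
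For (c), vary the marking of one chosen member. Markings that differ modulo $E^\times$ give different theories by (\ref{conv}). There are uncountably many of each possible signature,
and there are $2^{g-1}\geq2$ possible signatures.
\end{proof}

\begin{remark}\label{gap}
The Frobenius maps of the varieties in $\cS_n$ are semisimple, and all good theories on $\cS_n$ agree on $\cS_0$. Thus Corollary 2.16 of Milne 2009 is false.
Its proof chooses an isomorphism from an abelian motive to $h^{2r}X$. Such an isomorphism exists in every theory, but its realization depends on the theory: in
our case it amounts to the marking. The reduction to abelian varieties at the end of the proof of Lemma 3.11 there fails for a related reason, since the isomorphism need not respect the signs of the forms.
The proofs of Theorems 3.3 and 3.9 of that article are correct on $\cS_0$. We do not claim that those theorems are false for the class of \emph{all} varieties with semisimple Frobenius maps,
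where they follow from the Tate and standard conjectures.
\end{remark}

\begin{aside}
If the Tate and standard conjectures hold on the class generated by $X$, then the algebraic classes form a positive good theory, and so $\varepsilon(X)=1$. For odd $n$, this is a
relation between the conjugacy classes of Frobenius under the symplectic groups at the different primes. It does not mention algebraic cycles, and we do not know how to prove it.
It resembles the reciprocity law conjectured by Drinfeld (2018, E.8.1).
\end{aside}

\section{Uniqueness and the Tate conjecture}

In this section, $\cS$ is the class generated by finitely many connected varieties $X_1,\ldots,X_s$ with semisimple Frobenius maps. They are otherwise arbitrary, and so is $p$.
Let $\mathcal{M}$ be the smallest family of $\Q$-subalgebras of the $H_\A^{2*}(Y)(*)$, $Y\in\cS$, that satisfies (R1) and contains the algebraic classes and the
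Lefschetz operators $\Lambda$. We call its elements \emph{motivated}, following Andr\'e (1996). If the operators $\Lambda$ are algebraic, then $\mathcal{M}$ consists of the algebraic classes.

\begin{theorem}
Let $\cR$ be a positive good theory on $\cS$. Either every class in $\cR$ is motivated, or there are uncountably many positive good theories on $\cS$.
In particular, if the operators $\Lambda$ are algebraic and $\cS$ has exactly one positive good theory, then the Tate conjecture holds for all varieties in $\cS$ and all $l$.
\end{theorem}

\begin{proof}
Let $\cR_0=\cR\cap\mathcal{M}$. It satisfies (R1) and (R2), it equals $\cR$ on $\cS_0$, and it contains the K\"unneth projectors and the operators $\Lambda$
(Milne 2009, 2.11, 2.13). The primitive components of a class in $\cR_0$ therefore lie in $\cR_0$, and the positivity of $\cR$ shows that the product pairings on $\cR_0$ are nondegenerate.
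Hence $\cR_0$ defines a semisimple tannakian category $\mathsf{C}$ (ibid., 1.10), which contains $\Mot(\F)$ as a full tannakian subcategory.

Fix $\ell$, and let $G_1$ be the group of tensor automorphisms of $\omega_\ell|\mathsf{C}$ that act trivially on $\Mot(\F)$. If $G_1=1$, then every object of $\mathsf{C}$ is
isomorphic to an abelian motive. In this case $\cR_0$ spans the Tate classes, and so $\cR_0=\cR$. Assume now that $G_1\neq1$.

Let $R_i$ be the $\Q$-algebra $\cR^{\dim X_i}(X_i\times X_i)$. For a $\Q$-algebra $C$ and a product $Y=X_{i_1}\times\cdots\times X_{i_k}\times B$ with $B\in\cS_0$,
an element $\gamma=(\gamma_i)$ of $\prod(R_i\otimes C)^\times$ acts on $\cR^*(Y)\otimes C$ as $\gamma_Y=\gamma_{i_1}\otimes\cdots\otimes\gamma_{i_k}\otimes1$. Let $G$ be the algebraic group over $\Q$ of those $\gamma$ that fix
$\cR_0^*(Y)$ for all such $Y$. The elements of $G_1$ commute with the Frobenius maps, and they are determined by their action on the $H^*_\ell(X_i)$. By (R4), $G_1$ embeds in $G_{\Q_\ell}$, and so $G\neq1$.
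It follows that $G(\A_f)$ is uncountable. This is clear if $\dim G>0$, and a nontrivial finite $G$ has nontrivial $\Q_l$-points for infinitely many $l$.

An element $\gamma\in G(\A_f)$ acts on each $H_\A^*(Y)$, preserving the Tate classes. It fixes the graphs of all regular maps. Hence its action is independent of the expression of $Y$ as a product, and it
commutes with $f^*$, $f_*$, and cup products. It also fixes the divisor classes and the cohomology of $\cS_0$. Therefore $\gamma\cR$ is a positive good theory.

Suppose that $\gamma\cR=\cR$. There is an isomorphism $\varphi_i$ in $\cR$ from an abelian motive to the motive of $X_i$ (ibid., 2.15).
Then $\gamma_i\varphi_i$ lies in $\cR$, and so $\gamma_i=(\gamma_i\varphi_i)\varphi_i^{-1}\in R_i$. Thus the uncountable set $G(\A_f)/G(\Q)$ injects into the set of positive good theories.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
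\item \textsc{Ancona, G.} 2021. Standard conjectures for abelian fourfolds. \emph{Invent. Math.} 223.
\item \textsc{Andr\'e, Y.} 1996. Pour une th\'eorie inconditionnelle des motifs. \emph{Publ. Math. IH\'ES} 83.
\item \textsc{Beauville, A.} 1986. Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes. \emph{In} Lecture Notes in Math. 1194.
\item \textsc{Brusamarello, R., Chuard-Koulmann, P., and Morales, J.} 2003. Orthogonal groups containing a given maximal torus. \emph{J. Algebra} 266.
\item \textsc{Chavdarov, N.} 1997. The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy. \emph{Duke Math. J.} 87.
\item \textsc{Deligne, P.} 1969. Vari\'et\'es ab\'eliennes ordinaires sur un corps fini. \emph{Invent. Math.} 8.
\item \textsc{Drinfeld, V.} 2018. On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field. \emph{Adv. Math.} 327.
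\item \textsc{Elsenhans, A.-S. and Jahnel, J.} 2015. On the characteristic polynomial of the Frobenius on \'etale cohomology. \emph{Duke Math. J.} 164.
\item \textsc{Fontaine, J.-M.} 1994. Repr\'esentations $p$-adiques semi-stables. \emph{Ast\'erisque} 223.
\item \textsc{Illusie, L.} 1990. Ordinarit\'e des intersections compl\`etes g\'en\'erales. \emph{In} The Grothendieck Festschrift, Vol.~II.
\item \textsc{Katz, N. M. and Messing, W.} 1974. Some consequences of the Riemann hypothesis for varieties over finite fields. \emph{Invent. Math.} 23.
\item \textsc{Kottwitz, R. E.} 1992. Points on some Shimura varieties over finite fields. \emph{J. Amer. Math. Soc.} 5.
\item \textsc{Milne, J. S.} 1999. Lefschetz motives and the Tate conjecture. \emph{Compositio Math.} 117.
\item \textsc{Milne, J. S.} 2002. Polarizations and Grothendieck's standard conjectures. \emph{Ann. of Math.} 155.
\item \textsc{Milne, J. S.} 2009. Rational Tate classes. \emph{Mosc. Math. J.} 9. (We use the numbering of the version of April 29, 2008.)
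\item \textsc{Milne, J. S.} 2026. On the Hodge, Tate, and standard conjectures for abelian varieties. arXiv:2612.32557.
\item \textsc{Milnor, J.} 1969. On isometries of inner product spaces. \emph{Invent. Math.} 8.
\item \textsc{OpenAI} 2026a. Milne's rationality conjecture for abelian varieties. Preprint, github.com/openai/math.
\item \textsc{OpenAI} 2026b. The rational Hodge conjecture for CM abelian varieties. Preprint, github.com/openai/math.
\item \textsc{Scholze, P.} 2018. $p$-adic geometry. \emph{In} Proc. ICM 2018. arXiv:1712.03708.
\item \textsc{Taelman, L.} 2016. K3 surfaces over finite fields with given $L$-function. \emph{Algebra Number Theory} 10.
\item \textsc{van Hoften, P. and Sempliner, J.} 2026. The Hodge conjecture for CM abelian varieties. hexagon:2610.00259.
\item \textsc{Zassenhaus, H.} 1962. On the spinor norm. \emph{Arch. Math.} 13.
\item \textsc{Zink, T.} 1983. Isogenieklassen von Punkten von Shimuramannigfaltigkeiten mit Werten in einem endlichen K\"orper. \emph{Math. Nachr.} 112.
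\item \textsc{Zywina, D.} 2023. Galois groups arising from families with big orthogonal monodromy. \emph{Int. Math. Res. Not.}
\end{list}
\end{small}

\end{document}
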